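\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\vm}{\mathfrak v_\eps}
\newcommand{\Sk}{\mathfrak S}
\newcommand{\Smax}{S_{\rm max}}
\newcommand{\dmin}{d_{\rm min}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the motion law of fronts\\ for degenerate multiple-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bethuel and Smets proved that the fronts of a scalar one-dimensional reaction-diffusion equation with degenerate wells of equal depth follow, on an algebraic time scale, a system of ordinary differential equations with nearest neighbor interactions, through splittings and collisions. We give a short, self-contained proof of their theorem. It rests on one \emph{inequality of \L ojasiewicz type}, which bounds the distance from the energy to a finite set by a power of the dissipation. The proof needs no preparation of the data, no sub- or supersolutions and no analysis of the annihilation process. We also show that splitting solutions of the limiting system are \emph{unique}, so that no subsequence has to be extracted.
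\end{abstract}

\section{Introduction}

This paper revisits the work \cite{BS} of Bethuel and Smets on the limit $\eps\to0$ in the equation
\begin{equation*}
\partial_t v_\eps-\partial_{xx}v_\eps=-\eps^{-2}V'(v_\eps)\qquad\text{on }\R\times(0,+\infty).
\tag*{$(\mathrm{PGL})_\eps$}
\end{equation*}
As there, $V:\R\to[0,+\infty)$ is smooth and subject to three conditions.
\begin{itemize}
\item[$(\mathrm A_1)$] Its zero set is $\Sigma=\{\sigma_1<\dots<\sigma_q\}$, with $2\le q<+\infty$.
\item[$(\mathrm A_2)$] For some integer $\theta>1$ and some $\lambda_i>0$, we have $V(u)\sim\lambda_i(u-\sigma_i)^{2\theta}$ as $u\to\sigma_i$.
\item[$(\mathrm A_3)$] For some $\alpha_\infty>0$, we have $uV'(u)\ge\alpha_\infty u^2$ when $|u|$ is large.
\end{itemize}
The equation is a gradient flow for the energy
\[
\mathcal E_\eps(u)=\int_\R e_\eps(u)\,dx,\qquad e_\eps(u)=\frac\eps2u_x^2+\frac{V(u)}\eps,
\]
and the initial data $v_\eps^0$ are required to satisfy, for a fixed $M_0>0$,
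\begin{equation*}
\mathcal E_\eps(v_\eps^0)\le M_0.\tag*{$(\mathrm H_0)$}
\end{equation*}
From the theory of the Cauchy problem we use only that $v_\eps$ is smooth for $t>0$, is continuous in $H^1_{\rm loc}(\R)$ up to $t=0$, and has non-increasing energy.

By $(\mathrm A_1)$ and $(\mathrm A_3)$, the function $\Phi(u)=\int_0^u\sqrt{2V}$ is a homeomorphism of $\R$. The Modica--Mortola inequality \cite{MM}
\begin{equation}\label{MM}
|\partial_x\Phi(u)|\le e_\eps(u)
\end{equation}
shows that functions of energy at most $M_0$ are uniformly bounded and form a precompact set in $L^1_{\rm loc}(\R)$. Their limits as $\eps\to0$ are \emph{chains}, that is, functions with values in $\Sigma$ and finitely many jumps. We assume that, for some chain $v^0$,
\begin{equation*}
v_\eps^0\to v^0\quad\text{in }L^1_{\rm loc}(\R).\tag*{$(\mathrm H_1)$}
\end{equation*}

\subsection{Main result: Fronts and their motion law}

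Fix $\mu_0>0$ so small that the intervals $[\sigma_i-\mu_0,\sigma_i+\mu_0]$ are disjoint and
\begin{equation}\label{well}
\tfrac12\lambda_i(u-\sigma_i)^{2\theta}\le V(u)\le(u-\sigma_i)V'(u)\qquad\text{for }|u-\sigma_i|\le\mu_0.
\end{equation}
The solution in accelerated time and its \emph{front set} are
\[
\vm(x,s)=v_\eps(x,\eps^{-\omega}s),\qquad
\mathfrak D_\eps(s)=\{x:\ \dist(\vm(x,s),\Sigma)\ge\mu_0\},\qquad \omega=\frac{\theta+1}{\theta-1}>1.
\]

We call \emph{type} a sequence $\hat\imath(\frac12),\dots,\hat\imath(\ell+\frac12)$ in $\{1,\dots,q\}$, with $\ell\ge0$, whose increments $\dagger_k=\hat\imath(k+\frac12)-\hat\imath(k-\frac12)$ equal $\pm1$. Given $a_1\le\dots\le a_\ell$, let $u^\star(\hat\imath,a)$ be the chain equal to $\sigma_{\hat\imath(k+\frac12)}$ on the \emph{gap} $(a_k,a_{k+1})$, where $a_0=-\infty$ and $a_{\ell+1}=+\infty$. A bounded gap is \emph{repulsive} if $\dagger_k=\dagger_{k+1}$ and \emph{attractive} otherwise. A chain is \emph{simple} if each of its jumps connects consecutive wells, that is, if it can be written as $u^\star(\hat\imath,a)$ with $a_1<\dots<a_\ell$. In that case we set
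\begin{equation}\label{force}
P_{k+\frac12}=\pm\,\lambda_{\hat\imath(k+\frac12)}^{-\frac1{\theta-1}}\Big(\frac{c_\pm}{a_{k+1}-a_k}\Big)^{\omega+1}\quad(1\le k<\ell),\qquad P_{\frac12}=P_{\ell+\frac12}=0,
\end{equation}
with the sign $+$ for repulsive gaps and $-$ for attractive ones, where
\[
c_+=\sqrt2\int_0^\infty\frac{dz}{\sqrt{z^{2\theta}+1}},\qquad c_-=\sqrt2\int_1^\infty\frac{dz}{\sqrt{z^{2\theta}-1}}.
\]
The energy of the $k$-th front is $\Sk_k=|\Phi(\sigma_{\hat\imath(k+\frac12)})-\Phi(\sigma_{\hat\imath(k-\frac12)})|$. The motion law is the following system, posed on $\{a_1<\dots<a_\ell\}$:\footnote{In the notation of \cite{BS}, $c_-^{\omega+1}=2^{\omega+1}\mathcal A_\theta$ and $c_+^{\omega+1}=2^{\omega+1}\mathcal B_\theta$, by Lemma \ref{blowup}. Thus \eqref{force} agrees with the discrepancies computed in \cite[Section 1.5]{BS}. The system displayed in Section 1.1 of the arXiv version of \cite{BS} has misprints in the signs, and $2^\omega$ in place of $2^{\omega+1}$.}
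\begin{equation}\label{S}
\Sk_k\frac{da_k}{ds}=P_{k-\frac12}-P_{k+\frac12},\qquad k=1,\dots,\ell.\tag{$\mathcal S$}
\end{equation}

The chain $v^0$ need not be simple. Replace each jump from $\sigma_i$ to $\sigma_j$ by $|i-j|$ unit jumps of the same sign, placed at the same point. This gives the only representation $v^0=u^\star(\hat\imath_1,a^0)$ in which \emph{all the empty gaps are repulsive}.

\begin{definition}[\cite{BS}]
A \emph{splitting solution} issued from $v^0$ is a solution of \eqref{S} of type $\hat\imath_1$, on an interval $(0,S)$, such that $a(s)\to a^0$ as $s\to0^+$.
\end{definition}

When $v^0$ is simple, this is the usual Cauchy problem for \eqref{S}. We prove

\begin{theorem}\label{main}
Assume $(\mathrm H_0)$ and $(\mathrm H_1)$.
\begin{itemize}
\item[i)] There is a unique maximal splitting solution $a$ issued from $v^0$, defined on $(0,\Smax)$. If $\Smax<+\infty$, then $a$ extends continuously to $\Smax$, and the chain $u^\star(\hat\imath_1,a(\Smax))$ is simple.
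\item[ii)] For every finite $s\in(0,\Smax]$ we have, as $\eps\to0$,
\[
\vm(s)\to u^\star(\hat\imath_1,a(s))\qquad\text{in }L^1_{\rm loc}(\R)\text{ and in }L^\infty_{\rm loc}\big(\R\setminus\textstyle\bigcup_k\{a_k(s)\}\big).
\]
\item[iii)] For $0<s<\Smax$, the set $\mathfrak D_\eps(s)$ converges to $\bigcup_k\{a_k(s)\}$, locally in the Hausdorff distance.
\end{itemize}
\end{theorem}

If $\Smax$ is finite, the functions $\vm(\Smax)$ again satisfy $(\mathrm H_0)$ and $(\mathrm H_1)$, with at least two fronts fewer. Finitely many applications of the theorem therefore describe the limit for all times.

\medskip
\noindent{\bf Some comments on the result.}
Theorem \ref{main} contains the three main results of \cite{BS}: Theorem 2 (simple data), Theorem 3 (splitting) and Theorem 4 (collision). At time $\Smax$, assertion ii) implies that the front set accumulates at every jump of the limit, and only at the points $a_k(\Smax)$. The latter is the property of front sets verified in \cite[Section 8.3]{BS}. Our statement is stronger in two respects. We assume no convergence of the initial front sets. We also obtain uniqueness of splitting solutions, left open in \cite[Remark 1]{BS}, and hence convergence of the whole family.

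For non-degenerate wells the motion is exponentially slow. Its law was found by Carr and Pego \cite{CP} and by Fusco and Hale \cite{FH}, and Chen \cite{Ch} followed it through collisions. The energy method of Bronsard and Kohn \cite{BK} bounds the speed from above; see \cite{BOS} for systems and \cite{BS0,FPS} for degenerate wells. For the degenerate motion law, the only earlier proof we know is that of \cite{BS}. It starts from the speed bound and the parabolic estimates of \cite{BS0}, propagates a quantitative notion of well-preparedness, and computes the forces by means of barriers. General data are then reduced to prepared ones by an iterated blow-up analysis of annihilation and splitting. None of these steps is used here.

We do borrow several ideas from \cite{BOS,BS0,BS}:
\begin{itemize}
\item the localized energy identity, tested with functions which are affine near a front;
\item the control of the discrepancy by the dissipation, and the quantization of the energy;
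\item the rescaling of the tails which leads to a singular boundary value problem.
\end{itemize}
The new ingredient is Proposition \ref{loj} below. The idea of deriving slow motion from an inequality between energy and dissipation is due to Otto and Reznikoff \cite{OR}, who work near a slow manifold; see also \cite{SW}. Bounding the length of a trajectory by such an inequality is the classical argument of \L ojasiewicz \cite{Lo} and Simon \cite{Si}. Our uniqueness proof is the usual monotonicity argument for gradient flows \cite{Br}.

\subsection{Energy and dissipation}

From now on we write $v=\vm$ and $e_\eps=e_\eps(v)$, so that
\begin{equation}\label{eq}
\eps^\omega v_s=v_{xx}-\eps^{-2}V'(v).
\end{equation}
The letters $c$ and $C$ denote positive constants depending only on $V$ and $M_0$, and $X\asymp Y$ means $cY\le X\le CY$. The \emph{renormalized discrepancy}
\[
p_\eps=\eps^{-\omega}\Big(\frac\eps2v_x^2-\frac{V(v)}\eps\Big)
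\]
satisfies, by direct differentiation,
\begin{equation}\label{ident}
\partial_xp_\eps=\eps v_xv_s,\qquad \partial_se_\eps=\partial_{xx}p_\eps-\eps^{1+\omega}v_s^2.
\end{equation}

Energy may be spread over very long tails, so we cut off at a distance of order
\[
L=\eps^{\frac12-\omega}\to+\infty.
\]
A radius $\rho=\rho_\eps\in[6L,CL]$ will be chosen in Lemma \ref{annulus}. Set $A_j=\{x:\ ||x|-\rho|\le jL\}$. Let $\phi$ be the continuous function equal to $1$ for $|x|\le\rho$, equal to $0$ for $|x|\ge\rho+L$, and affine in between. Define $E_\eps,b_\eps,g_\eps\ge0$ by
\[
E_\eps(s)=\int\phi^2e_\eps\,dx,\qquad b_\eps(s)^2=\frac1\eps\int_{A_1}e_\eps\,dx,\qquad g_\eps(s)^2=\eps\int\phi^2v_s^2\,dx+b_\eps(s)^2.
\]
The term $b_\eps$ will turn out to be negligible, and $g_\eps$ should be thought of as the speed of the fronts. Two fronts at distance $d$ have speed of order $d^{-(\omega+1)}$ and interaction energy of order $\eps^\omega d^{-\omega}$. The next inequality expresses this relation with no assumption on the shape of $v$.

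\begin{proposition}\label{loj}
Let $\kappa=\frac1{2(\omega+1)}$. There is a finite set $\mathcal Q$, depending only on $V$ and $M_0$, with the following property. If $S>0$ and $\eps$ is small enough in terms of $S$, then for all $s\in(0,S]$ and $K>0$,
\[
g_\eps(s)\le K\quad\Longrightarrow\quad \dist(E_\eps(s),\mathcal Q)\le C\eps^\omega\big(K^{\frac\omega{\omega+1}}+\eps^\kappa K\big).
\]
\end{proposition}

Since $E_\eps$ decreases essentially at the rate $\eps^\omega g_\eps^2$, this controls the speed at all times, including those at which fronts split or annihilate.

\begin{proposition}\label{diss}
i) For all $S,K>0$,
\begin{equation}\label{tail}
\limsup_{\eps\to0}\int_{\{s\le S:\ g_\eps(s)>K\}}g_\eps\,ds\le CK^{-\frac1{\omega+1}}.
\end{equation}
In particular, if $s_\eps\to s$ and $s'_\eps\to s'$ in $[0,+\infty)$, then
\begin{equation}\label{length}
\limsup_{\eps\to0}\Big|\int_{s_\eps}^{s'_\eps}g_\eps\Big|\le C|s-s'|^{\frac1{\omega+2}}.
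\end{equation}
ii) Every sequence $\eps\to0$ has a subsequence along which $g_\eps$ is bounded in $L^2_{\rm loc}((0,+\infty)\setminus\mathcal T)$, for some finite set $\mathcal T\subset(0,+\infty)$.
\end{proposition}

\subsection{The discrepancy off the front set}

The forces can be computed at any single time at which the speed is bounded. For a simple chain $u$, let $\dmin(u)\in(0,+\infty]$ be the length of its shortest gap, and let $P[u]$ be the function equal to $P_{k+\frac12}$ on $(a_k,a_{k+1})$. If $u$ is not simple, set $\dmin(u)=0$.

\begin{proposition}\label{static}
Let $K>0$. Suppose that, along a sequence $\eps\to0$, the times $s_\eps>0$ are bounded, $g_\eps(s_\eps)\le K$, and $\vm(s_\eps)\to u$ in $L^1_{\rm loc}(\R)$. Then $u$ is a simple chain and $\dmin(u)\ge cK^{-\frac1{\omega+1}}$. Moreover, denoting its jump points by $a_k$,
\[
p_\eps(s_\eps)\to P[u]\ \text{ in }L^1_{\rm loc}(\R),\qquad \int\chi\,e_\eps(s_\eps)\,dx\to\sum_k\Sk_k\chi(a_k)\ \text{ for all }\chi\in C_c^\infty(\R).
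\]
\end{proposition}

Theorem \ref{main} follows from Propositions \ref{diss} and \ref{static}. Away from $\mathcal T$, the limit of \eqref{ident} is the system \eqref{S}, and \eqref{length} carries the solution across the finitely many remaining times.

\medskip
Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Propositions \ref{loj}, \ref{diss} and \ref{static} respectively, and Section \ref{s5} that of Theorem \ref{main}. Two elementary lemmas on ordinary differential equations are proved in the appendices.

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Almost stationary solutions}\label{s2}

We shall use repeatedly the relations
\[
\frac12+\frac1{2\theta}=\frac\omega{\omega+1},\qquad\frac12-\frac1{2\theta}=\frac1{\omega+1},\qquad\omega+1=\frac{2\theta}{\theta-1}.
\]

\subsection{Choosing the cut-off}

Let $\psi$ be Lipschitz with compact support. By \eqref{ident} and Young's inequality,
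\begin{equation}\label{local}
\frac d{ds}\int\psi^2e_\eps=-\eps^{1+\omega}\!\int\psi^2v_s^2-2\eps\!\int\psi\psi'v_xv_s
\le-\frac{\eps^{1+\omega}}2\int\psi^2v_s^2+4\eps^{-\omega}\!\int\psi'^2e_\eps.
\end{equation}

\begin{lemma}\label{annulus}
One can choose $\rho_\eps\in[6L,CL]$ so that, for every $S>0$ and for $\eps$ small enough in terms of $S$,
\[
\mathfrak D_\eps(s)\cap A_2=\emptyset\quad\text{for }0\le s\le S,\qquad\text{and}\qquad\int_0^Sb_\eps^2\,ds\le C\eps^{\frac12}.
\]
\end{lemma}

\begin{proof}
An interval of length at least $1$ which meets the front set carries energy at least $\eta_0=\eta_0(V)>0$. Indeed, either $\dist(v,\Sigma)\ge\mu_0/2$ on the whole interval and then $V(v)\ge c$ there, or this distance passes from $\mu_0/2$ to $\mu_0$ and \eqref{MM} applies.

Fix an integer $N\ge2M_0/\eta_0$. The sets $A_3$ corresponding to $\rho=6L,12L,\dots,6NL$ have disjoint interiors. We choose one on which the initial energy is at most $\eta_0/2$. Apply \eqref{local} with $0\le\psi\le1$, $\psi=1$ on $A_2$, $\psi=0$ off $A_3$ and $|\psi'|\le1/L$. Since $\eps^{-\omega}L^{-2}=\eps^{\omega-1}$, we obtain for $s\le S$ and small $\eps$
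\[
\int_{A_2}e_\eps(s)\le\frac{\eta_0}2+4M_0S\eps^{\omega-1}<\eta_0,
\]
which gives the first claim.

On each component of $A_2$ there is therefore a well $\sigma$ such that $w=v-\sigma$ satisfies $|w|<\mu_0$ for $0\le s\le S$. Take now $0\le\psi\le1$, $\psi=1$ on $A_1$, $\psi=0$ off $A_2$ and $|\psi'|\le1/L$. Multiplying \eqref{eq} by $\eps\psi^2w$, and using \eqref{well} and Young's inequality, we find
\[
\frac{\eps^{1+\omega}}2\frac d{ds}\int\psi^2w^2+\int\psi^2e_\eps\le2\eps\int\psi'^2w^2\le\frac{C\eps}L.
\]
Hence $\int_0^Sb_\eps^2\le C\eps^\omega L+CS/L=C\eps^{1/2}(1+S\eps^{\omega-1})$.
\end{proof}

\subsection{Cores and plateaus}\label{cores}

Let $0<s\le S$, with $\eps$ as in Lemma \ref{annulus}. By averaging, there are points $x_+\in[\rho-L,\rho]$ and $x_-\in[-\rho,-\rho+L]$ such that
\begin{equation}\label{ends}
e_\eps(x_\pm)\le\frac1L\int_{A_1}e_\eps\le\frac{\sqrt{M_0\eps}}L\,b_\eps\le\sqrt{M_0}\,\eps^\omega g_\eps.
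\end{equation}
We have $|p_\eps|\le\eps^{-\omega}e_\eps$, and $\int_{-\rho}^\rho|\partial_xp_\eps|\le\sqrt{2M_0}\,g_\eps$ by \eqref{ident} and the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{pbound}
|p_\eps(x,s)|\le3\sqrt{M_0}\,g_\eps(s)\qquad\text{for }|x|\le\rho.
\end{equation}
Suppose now that $g_\eps(s)\le K$, and set $\delta=3\sqrt{M_0}\,K\eps^{\omega+1}$ and $I=[x_-,x_+]$. Then
\begin{equation}\label{first}
\big|\tfrac12\eps^2v_x^2-V(v)\big|\le\delta\ \text{ on }I,\qquad V(v(x_\pm))\le\delta.
\end{equation}
There is $\delta_0=\delta_0(V)>0$ such that, for $\delta\le\delta_0$, the set $\{V\le2\delta\}$ consists of one interval around each well, lying within distance $\mu_0$ of it. Assume $\delta\le\delta_0$.

We call \emph{cores} the components of $\{x\in I:\ V(v)>2\delta\}$, and \emph{plateaus} the components of the complement of the cores in $[-\rho-L,\rho+L]$. By \eqref{first},
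\begin{equation}\label{slope}
V(v)\le\eps^2v_x^2\le3V(v)\ \text{ on each core},\qquad V(v)=2\delta\ \text{ at its endpoints}.
\end{equation}
So $v$ maps each core strictly monotonically onto one of the intervals $U_i=(\sigma_i,\sigma_{i+1})\cap\{V>2\delta\}$. By \eqref{MM}, the number of cores is at most some $N_0=N_0(V,M_0)$. On each plateau, $v$ stays within distance $\mu_0$ of a single well: use the choice of $\delta_0$ inside $I$, and Lemma \ref{annulus} outside $I$.

\subsection{Proof of Proposition \ref{loj}}

Let $\mathcal Q$ be the set of sums of at most $N_0$ terms of the form $\Phi(\sigma_{i+1})-\Phi(\sigma_i)$, including $0$. Note that $\delta^{\frac\omega{\omega+1}}\asymp\eps^\omega K^{\frac\omega{\omega+1}}$. If $\delta>\delta_0$, the conclusion follows from $E_\eps\le M_0$. We therefore assume $\delta\le\delta_0$.

\medskip
\noindent{\it Step 1: The energy of a core.} On a core $B$ we have $\phi=1$ and, by \eqref{first} and \eqref{slope},
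\[
0\le e_\eps-|\partial_x\Phi(v)|=\frac1{2\eps}\Big(\eps|v_x|-\sqrt{2V(v)}\Big)^2\le\frac{\delta^2}{\eps V(v)}\le\frac{\delta^2|v_x|}{V(v)^{3/2}}.
\]
Let $v(B)=U_i$. The endpoints of $U_i$ lie at distance $\asymp\delta^{1/2\theta}$ from $\sigma_i$ and $\sigma_{i+1}$ respectively. Changing variables and using $(\mathrm A_2)$, we obtain
\begin{equation}\label{core}
\Big|\int_Be_\eps-\big(\Phi(\sigma_{i+1})-\Phi(\sigma_i)\big)\Big|\le\delta^2\int_{U_i}V^{-\frac32}+\int_{(\sigma_i,\sigma_{i+1})\setminus U_i}\sqrt{2V}\le C\delta^{\frac12+\frac1{2\theta}}=C\delta^{\frac\omega{\omega+1}}.
\end{equation}

\noindent{\it Step 2: The energy of a plateau.} Let $H$ be a plateau, $\sigma$ its well and $w=v-\sigma$. Multiply \eqref{eq} by $\eps\phi^2w$ and integrate over $H$. In view of \eqref{well},
\[
\int_H\phi^2e_\eps\le\big[\eps\phi^2wv_x\big]_{\partial H}-\int_H\big(\eps^{1+\omega}\phi v_s+2\eps\phi'v_x\big)\,\phi w.
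\]
At an endpoint of $H$, either $\phi=0$, or \eqref{slope} gives $|w|\le C\delta^{1/2\theta}$ and $\eps|v_x|\le C\delta^{1/2}$. The boundary term is thus at most $C\delta^{\frac\omega{\omega+1}}$. The definitions of $g_\eps$ and $L$ give
\[
\big\|\eps^{1+\omega}\phi v_s+2\eps\phi'v_x\big\|_{L^2}\le C\eps^{\omega+\frac12}K.
\]
Finally, $|H|\le CL$ and $\int_Hw^{2\theta}\le C\int V(v)\le C\eps$, so H\"older's inequality yields
\[
\eps^{\frac12}\|w\|_{L^2(H)}\le C\eps^{\frac12+\frac1{2\theta}}L^{\frac12-\frac1{2\theta}}=C(\eps^\omega L)^{\frac1{\omega+1}}=C\eps^\kappa.
\]
Hence $\int_H\phi^2e_\eps\le C\delta^{\frac\omega{\omega+1}}+C\eps^{\omega+\kappa}K$. Summing over at most $N_0$ cores and $N_0+1$ plateaus completes the proof. \qed

\section{Estimating the dissipation}\label{s3}

\begin{proof}[Proof of Proposition \ref{diss}]
By \eqref{local} with $\psi=\phi$, the function
\begin{equation}\label{G}
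G_\eps(s)=\eps^{-\omega}E_\eps(s)-5\int_0^sb_\eps^2\qquad\text{satisfies}\qquad G_\eps'\le-\tfrac12g_\eps^2.
\end{equation}

\noindent{\it Step 1: Proof of i).} We consider only times in $(0,S]$. By Proposition \ref{loj} and Lemma \ref{annulus}, the values of $G_\eps$ on $\{g_\eps\le K\}$ lie in $\sharp\mathcal Q$ intervals of length $C(K^{\frac\omega{\omega+1}}+\eps^\kappa K+\eps^{1/2})$. As $G_\eps$ is monotone, the integral of $-G_\eps'$ over the preimage of an interval is at most the length of that interval. Therefore, for small $\eps$ and every $K>0$,
\[
\int_{\{g_\eps\le K\}}g_\eps^2\le C\big(K^{\frac\omega{\omega+1}}+\eps^\kappa K+\eps^{\frac12}\big).
\]
Now fix $K$ and put $K_j=2^jK$. The previous bound, applied with $K_{j+1}$, gives
\[
\int_{\{K_j<g_\eps\le K_{j+1}\}}g_\eps\le C\big(K_j^{-\frac1{\omega+1}}+\eps^\kappa+\eps^{\frac12}K_j^{-1}\big).
\]
We sum over the $O(|\log\eps|)$ indices $j\ge0$ with $K_j\le\eps^{-\omega-1}$, and obtain at most $CK^{-\frac1{\omega+1}}+o(1)$. Since $\int_0^Sg_\eps^2\le C\eps^{-\omega}$ by \eqref{G}, the set $\{g_\eps>\eps^{-\omega-1}\}$ contributes at most $C\eps$. This proves \eqref{tail}.

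The left-hand side of \eqref{length} is then at most $K|s-s'|+CK^{-\frac1{\omega+1}}$ for every $K>0$, and we minimize in $K$.

\medskip
\noindent{\it Step 2: Proof of ii).} By Helly's theorem there is a subsequence along which, for each $Q\in\mathcal Q$, the function $G_\eps-\eps^{-\omega}Q$ converges pointwise to a non-increasing function $F_Q:(0,+\infty)\to[-\infty,+\infty]$. By \eqref{length} and Fatou's lemma, $\liminf g_\eps(s)<+\infty$ for almost every $s$. At such a time, Proposition \ref{loj} and Lemma \ref{annulus} show that one of the values $F_Q(s)$ is finite.

The finitely many intervals $\{|F_Q|<+\infty\}$ thus cover almost all of $(0,+\infty)$. Their interiors therefore cover all of it except a finite set $\mathcal T$. If $[s_1,s_2]$ lies in one of them, then \eqref{G} gives
\[
\limsup_{\eps\to0}\int_{s_1}^{s_2}g_\eps^2\le2\big(F_Q(s_1)-F_Q(s_2)\big)<+\infty.\qedhere
\]
\end{proof}

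\section{Asymptotics off the front set}\label{s4}

\begin{proof}[Proof of Proposition \ref{static}]
The asserted limits depend only on $u$, so we may extract subsequences freely. We use the decomposition of Subsection \ref{cores} at time $s_\eps$. Here $\delta\to0$ and the intervals $I$ exhaust $\R$. We may assume that the number of cores and the successive wells they connect do not depend on $\eps$.

\medskip
\noindent{\it Step 1: The fronts are separated.} Cut each core in two at its \emph{center} $a^\eps$, the point where $v$ is the midpoint of the two wells. On a half-core, $v$ moves towards a well $\sigma$ as $x$ moves away from $a^\eps$. On this half-core, and on a plateau with well $\sigma$, set
\[
W_\eps=\eps^{-\frac1{\theta-1}}(v-\sigma),\qquad\text{so that}\qquad V(v)\asymp\eps^{\omega+1}|W_\eps|^{2\theta}.
\]
On the half-core, \eqref{slope} reads $|W_\eps'|\asymp|W_\eps|^\theta$. Integrating from $a^\eps$, we get
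\begin{equation}\label{profile}
|W_\eps(x)|^{1-\theta}\asymp\eps+|x-a^\eps|.
\end{equation}
At the far end of the half-core we have $V(v)=2\delta$, so $|W_\eps|\asymp K^{1/2\theta}$. For small $\eps$, every half-core therefore has length $\asymp K^{-\frac1{\omega+1}}$. On the part of the plateaus inside $I$ we have $|W_\eps|\le CK^{1/2\theta}$.

We may assume that the centers converge in $[-\infty,+\infty]$. Their finite limits $a_1<\dots<a_\ell$ are at mutual distance at least $cK^{-\frac1{\omega+1}}$. On each interval $(a_k,a_{k+1})$, $0\le k\le\ell$, the corresponding functions $W_\eps$ are locally uniformly bounded. Hence $u$ is a simple chain whose jump points are exactly the $a_k$.

By \eqref{pbound}, $e_\eps=\eps^\omega p_\eps+2V(v)/\eps=O(\eps^\omega)$ locally uniformly away from the $a_k$. By \eqref{core}, the energy of the core around $a_k$ tends to $\Sk_k$. This proves the convergence of the energy.

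\medskip
\noindent{\it Step 2: The value of the discrepancy.} Fix a gap $(a_k,a_{k+1})$, with well $\sigma$ and coefficient $\lambda$ in $(\mathrm A_2)$. There, \eqref{eq} becomes
\[
W_\eps''=\eps^{-\frac{2\theta-1}{\theta-1}}\,V'\big(\sigma+\eps^{\frac1{\theta-1}}W_\eps\big)+\eps^{\frac{\omega+1}2}v_s.
\]
The last term has norm at most $K\eps^{\omega/2}$ in $L^2(I)$. So $W_\eps$ is bounded in $H^2_{\rm loc}(a_k,a_{k+1})$, and a subsequence converges in $C^1_{\rm loc}$ to a solution of $W''=2\theta\lambda W^{2\theta-1}$. Consequently $p_\eps$ converges, locally uniformly in the gap, to the constant $\frac12W'^2-\lambda W^{2\theta}$.

By \eqref{profile}, $W$ blows up at each finite end of the gap, with sign $-\dagger_k$ at $a_k$ and $\dagger_{k+1}$ at $a_{k+1}$. These signs are opposite exactly when the gap is repulsive. Lemma \ref{blowup} then identifies the constant as $P_{k+\frac12}$. Convergence in $L^1_{\rm loc}(\R)$ follows from the bound \eqref{pbound}.
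\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Uniqueness of splitting solutions is Lemma \ref{ode} ii). It therefore suffices to prove the other assertions along a subsequence of an arbitrary sequence $\eps\to0$. We start from the subsequence given by Proposition \ref{diss} ii).

\medskip
\noindent{\it Step 1: Compactness.} By \eqref{MM} and a diagonal extraction, we may assume that $\vm(s)$ converges in $L^1_{\rm loc}$ for every rational $s\ge0$. The Cauchy--Schwarz inequality gives $\int_{-\rho}^\rho|\partial_s\Phi(v)|\,dx\le\sqrt{2M_0}\,g_\eps$. In view of \eqref{length}, there are therefore chains $v_*(s)$, $s\ge0$, with $v_*(0)=v^0$, such that $\vm(s_\eps)\to v_*(s)$ in $L^1_{\rm loc}$ whenever $s_\eps\to s$, and
\begin{equation}\label{holder}
\big|\{x:\ v_*(x,s)\ne v_*(x,s')\}\big|\le C_1|s-s'|^{\frac1{\omega+2}}.
\end{equation}
Set $g_*=\liminf g_\eps$ and $\dmin(s)=\dmin(v_*(s))$. Proposition \ref{static}, Proposition \ref{diss} and Fatou's lemma give
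\begin{equation}\label{gstar}
\dmin^{-(\omega+1)}\le Cg_*\ \text{ on }(0,+\infty),\qquad g_*\in L^1_{\rm loc}([0,+\infty))\cap L^2_{\rm loc}((0,+\infty)\setminus\mathcal T).
\end{equation}
In Steps 2 to 4, $J$ denotes a component of $(0,+\infty)\setminus\mathcal T$.

\medskip
\noindent{\it Step 2: The fronts stay apart on $J$.} Let $\bar s\in J$ with $\dmin(\bar s)<+\infty$.
\begin{itemize}
\item If $\dmin(\bar s)>0$, put $r=\dmin(\bar s)$. Consider a shortest gap and the two adjacent intervals of length $r$.
\item If $\dmin(\bar s)=0$, take any small $r>0$. Consider the two intervals of length $r$ adjacent to a jump between non-consecutive wells.
\end{itemize}
The function $v_*(\bar s)$ is constant on each of these intervals. If $|s-\bar s|<(r/C_1)^{\omega+2}$, then by \eqref{holder} $v_*(s)$ agrees with $v_*(\bar s)$ on a subset of positive measure of each of them. In both cases this forces $\dmin(s)\le3r$. By \eqref{gstar}, the integral of $g_*^2$ over these times is at least
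\[
c\,r^{\omega+2}\,r^{-2(\omega+1)}=c\,r^{-\omega}.
\]
When $\bar s$ ranges over a compact subset of $J$, this is impossible for small $r$. So $\dmin$ is locally bounded away from zero on $J$.

Next, suppose that two chains with $\dmin\ge2r$ differ on a set of measure less than $r$. Then each jump of either chain lies within distance $r$ of exactly one jump of the other, and the two jumps have the same values on the left and on the right. Together with \eqref{holder}, this shows that
\[
v_*(s)=u^\star(\hat\imath,a(s))\qquad\text{for }s\in J,
\]
with a fixed type $\hat\imath$ and continuous functions $a_1<\dots<a_\ell$.

\medskip
\noindent{\it Step 3: Convergence of the energy.} For $\chi\in C_c^\infty(\R)$, set
\[
\mathcal I_\eps(s,\chi)=\int\chi\,e_\eps(s)\,dx,\qquad\mathcal I(s,\chi)=\int\chi\,d\,|\partial_x\Phi(v_*(s))|.
\]
For $s\in J$ we have $\mathcal I(s,\chi)=\sum_k\Sk_k\chi(a_k(s))$. We claim that, for $\chi\ge0$ and \emph{every} $s>0$,
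\begin{equation}\label{energy}
\mathcal I(s,\chi)\le\liminf_{\eps\to0}\mathcal I_\eps(s,\chi)\le\limsup_{\eps\to0}\mathcal I_\eps(s,\chi)\le\limsup_{s'\to s^-}\mathcal I(s',\chi).
\end{equation}
The first inequality follows from \eqref{MM} and lower semicontinuity of the total variation. For the last one, pass to a subsequence realizing the upper limit, and fix $0<\tau<s/2$. By \eqref{length} there are times $s_\eps\in[s-2\tau,s-\tau]$ with $g_\eps(s_\eps)$ bounded. We may assume $s_\eps\to s'$, and then $\mathcal I_\eps(s_\eps,\chi)\to\mathcal I(s',\chi)$ by Proposition \ref{static}. On the other hand, \eqref{ident} gives
\[
\frac d{ds}\mathcal I_\eps(\cdot,\chi)\le-\eps\int\chi'v_xv_s\le\sqrt{2M_0}\,\|\chi'\|_\infty\,g_\eps.
\]
Integrating from $s_\eps$ to $s$ and using \eqref{length}, we obtain
\[
\limsup_{\eps\to0}\mathcal I_\eps(s,\chi)\le\mathcal I(s',\chi)+C\|\chi'\|_\infty\tau^{\frac1{\omega+2}}.
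\]
Letting $\tau\to0$ proves \eqref{energy}. By Step 2 and linearity, $\mathcal I_\eps(s,\chi)\to\mathcal I(s,\chi)$ for all $s\in J$ and all $\chi$.

\medskip
\noindent{\it Step 4: The motion law on $J$.} Let $[s_1,s_2]\subset J$. Since $g_\eps$ is bounded in $L^2(s_1,s_2)$, identity \eqref{ident} yields
\begin{equation}\label{weak}
\mathcal I_\eps(s_2,\chi)-\mathcal I_\eps(s_1,\chi)=\int_{s_1}^{s_2}\!\!\int\chi''p_\eps\,dx\,ds+O(\eps^\omega).
\end{equation}
Put $R_\eps(s)=\int\chi''\,(p_\eps(s)-P[v_*(s)])\,dx$. By \eqref{pbound} and Step 2, $|R_\eps|$ is bounded on $[s_1,s_2]$ by a fixed multiple of $1+g_\eps$. For each $K\ge1$, the functions $R_\eps\mathbf 1_{\{g_\eps\le K\}}$ are therefore uniformly bounded, and they tend to $0$ pointwise by Proposition \ref{static}. The integral of $|R_\eps|$ over $\{g_\eps>K\}$ is $O(1/K)$, uniformly in $\eps$. Hence $R_\eps\to0$ in $L^1(s_1,s_2)$, and \eqref{weak} becomes in the limit
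\[
\sum_k\Sk_k\big[\chi(a_k(s_2))-\chi(a_k(s_1))\big]=\int_{s_1}^{s_2}\sum_k\chi'(a_k)\big(P_{k-\frac12}-P_{k+\frac12}\big)\,ds.
\]
On a short time interval we may take $\chi(x)=x$ near one front and $\chi=0$ near the others. This shows that $a$ solves \eqref{S} on $J$. Moreover $|da_k/ds|\le Cg_*$ by \eqref{S} and \eqref{gstar}. So $a$ has a finite limit at each finite endpoint of $J$, and by \eqref{holder} the identity $v_*(s)=u^\star(\hat\imath,a(s))$ extends to these endpoints.

\medskip
\noindent{\it Step 5: Crossing the exceptional times.} Let $0=\tau_0<\dots<\tau_m$ be the points of $\{0\}\cup\mathcal T$, and let $\tau_{m+1}=+\infty$. Consider the solution found in Step 4 on $(\tau_j,\tau_{j+1})$. By Lemma \ref{ode} i), only repulsive gaps can close as $s\to\tau_j^+$. Up to a shift of time, it is therefore a splitting solution issued from $v_*(\tau_j)$.

For $j=0$ this proves existence. From now on, let $a$ denote the maximal splitting solution issued from $v^0$. For $j=1$ we have
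\begin{equation}\label{rep}
\tau_j\le\Smax\qquad\text{and}\qquad v_*(s)=u^\star(\hat\imath_1,a(s))\quad\text{for }0<s<\tau_j.
\end{equation}
Suppose that \eqref{rep} holds for some $j$ with $\tau_j<\Smax$. By continuity, $v_*(\tau_j)=u^\star(\hat\imath_1,a(\tau_j))$, and the points $a_k(\tau_j)$ are distinct. The splitting solution issued from this chain is then the continuation of $a$, so \eqref{rep} holds for $j+1$.

It follows that $\Smax$ is one of the $\tau_j$, and that \eqref{rep} holds for it. If $\Smax<+\infty$, then $a$ and the identity in \eqref{rep} extend to $\Smax$ by Step 4. By Lemma \ref{ode} i), only attractive gaps close at that time. Fronts which meet at one point thus have alternating signs, and the chain $v_*(\Smax)$ is simple. This proves i), as well as the $L^1_{\rm loc}$ convergence in ii).

\medskip
\noindent{\it Step 6: Uniform convergence.} Let $s\in(0,\Smax]$ be finite, and let $H$ be a compact interval of positive length containing none of the $a_k(s)$. Apply \eqref{energy} with $\chi=1$ on $H$ and $\chi=0$ near the $a_k(s)$. Its right-hand side vanishes by continuity of $a$, so $\int_He_\eps(s)\to0$. By \eqref{MM}, the oscillation of $\Phi(\vm(s))$ on $H$ tends to $0$. The convergence in $L^1(H)$ is therefore uniform, which proves ii).

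In particular $\mathfrak D_\eps(s)\cap H=\emptyset$ for small $\eps$. If $s<\Smax$, the limit jumps at each $a_k(s)$. By the intermediate value theorem, every neighborhood of $a_k(s)$ then meets $\mathfrak D_\eps(s)$ for small $\eps$. This proves iii). \qed

\section*{Appendix A. The singular boundary value problem}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}\setcounter{lemma}{0}

\begin{lemma}\label{blowup}
Let $\lambda>0$, and let $W$ solve $W''=2\theta\lambda W^{2\theta-1}$ on an open interval $H$, with $|W|\to+\infty$ at each finite endpoint. Let $P$ be the constant $\frac12W'^2-\lambda W^{2\theta}$. If $H$ is unbounded, then $P=0$. Otherwise
\[
P=\pm\lambda^{-\frac1{\theta-1}}\big(c_\pm/|H|\big)^{\omega+1},
\]
with the sign $+$ if the limits of $W$ at the two endpoints are opposite, and $-$ if they are equal.
\end{lemma}

\begin{proof}
The solution is maximal and satisfies $W'^2=2(P+\lambda W^{2\theta})$. If $P=0$, then either $W\equiv0$ or $|W|^{1-\theta}$ is affine, and $H$ is unbounded.

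If $P>0$, then $W$ is monotone with range $\R$. If $P<0$, then $W$ keeps one sign, and $|W|$ decreases from $+\infty$ to $m=(|P|/\lambda)^{1/2\theta}$ and then returns to $+\infty$. In these two cases we have respectively
\[
|H|=\int_\R\frac{dw}{\sqrt{2(P+\lambda w^{2\theta})}}\qquad\text{and}\qquad|H|=2\int_m^\infty\frac{dw}{\sqrt{2(P+\lambda w^{2\theta})}}.
\]
The substitution $w=(|P|/\lambda)^{1/2\theta}z$ gives $|H|=c_\pm\lambda^{-\frac1{2\theta}}|P|^{-\frac1{\omega+1}}<+\infty$, where $\pm$ is the sign of $P$.
\end{proof}

\section*{Appendix B. Two properties of the system \eqref{S}}
\renewcommand{\thesection}{B}
\setcounter{equation}{0}\setcounter{lemma}{0}

\begin{lemma}\label{ode}
Let $a$ solve \eqref{S} on $(s_0,s_1)$, with $s_0$ finite, and let $\bar s\in(s_0,s_1)$.
\begin{itemize}
\item[i)] The lengths of the attractive gaps are bounded away from zero on $(s_0,\bar s]$. Those of the repulsive gaps are bounded away from zero on $[\bar s,s_1)$.
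\item[ii)] If $\tilde a$ is a solution of the same type on $(s_0,s_1)$ and $a-\tilde a\to0$ as $s\to s_0^+$, then $a=\tilde a$.
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le k<\ell$, the length $d_k=a_{k+1}-a_k$ satisfies
\[
d_k'=\frac{P_{k+\frac12}-P_{k+\frac32}}{\Sk_{k+1}}+\frac{P_{k+\frac12}-P_{k-\frac12}}{\Sk_k},\qquad P_{k+\frac12}'=-\frac{\omega+1}{d_k}\,P_{k+\frac12}\,d_k'.
\]
Let $\overline P\ge0\ge\underline P$ be the largest and the smallest of $P_{\frac12},\dots,P_{\ell+\frac12}$. If $P_{k+\frac12}$ equals either of them at some time, then $P_{k+\frac12}d_k'\ge0$, and so $P'_{k+\frac12}\le0$ at that time. The two outer terms are constant. Hence the locally Lipschitz functions $\overline P$ and $\underline P$ are both non-increasing. Thus $\underline P\ge\underline P(\bar s)$ before $\bar s$ and $\overline P\le\overline P(\bar s)$ after $\bar s$, which proves i).

For ii), set $Z=\sum_k\Sk_k(a_k-\tilde a_k)^2$. Summation by parts gives
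\[
\tfrac12Z'=\sum_{k=1}^{\ell-1}\big(P_{k+\frac12}-\tilde P_{k+\frac12}\big)\big(d_k-\tilde d_k\big).
\]
The repulsive terms are non-positive, because there $P_{k+\frac12}$ is a decreasing function of $d_k$. By i), the attractive terms are bounded on $(s_0,\bar s]$ by a constant multiple of $Z$. Since $Z\to0$ as $s\to s_0^+$, Gronwall's inequality gives $Z=0$ on $(s_0,\bar s]$, and $\bar s$ is arbitrary.
\end{proof}

\end{document}
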